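# Saturation law for asymmetric superradiant scattering from a density-distorted condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang *et al.* observed that a slightly distorted Bose–Einstein condensate scatters unequal numbers of atoms into its two first-order side modes, and reproduced the effect with a fitted simulation. Here the asymmetry is derived in closed form from the one-dimensional many-body master equation. The derivation covers a general cross-section profile, keeps all forward and backward recoil orders, and uses no artificial seed. The two end-fire modes are exactly independent in this model, so the asymmetry does not come from mode competition. For large atom number, the joint distribution of the side-mode populations is obtained throughout the first superradiant burst. Each population saturates at a value proportional to the cross section at the end where its light leaves the cloud. This proves that the dilute end is favoured and turns the population ratio into a measurement of the ratio of cross sections.

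## I. Introduction

An elongated condensate pumped from the side scatters light collectively into two end-fire modes, and the recoiling atoms fill discrete side modes [2,3]. The light is amplified as it travels, so the side modes first grow near the ends of the cloud [4]. Unequal emission in the two directions has been obtained by tilting the pump [5] and, in a waveguide, through atomic motion [6].

Wang *et al.* [1] found that a small distortion of the cloud is enough. With a long pulse, the side mode fed by the light leaving the dilute end became the larger one. They reproduced this numerically for one linear distortion and attributed it to mode competition near the centre. They also proposed it as a probe of the symmetry of the cloud. No formula connected the asymmetry to the profile.

Existing theories supply several ingredients. For classical atomic motion, the two end-fire modes are known to decouple [7]. The linear quantum stage, including backward scattering, has been solved [8], following the theory of superfluorescence with random seeds [9]. The hyperbolic-secant pulses and ringing of a uniform two-level medium are known semiclassically [10]. Large-$N$ solutions of the quantum problem exist without propagation [11], and with propagation at fixed optical depth, where the emitted fraction vanishes [12]. A recent analytical treatment of the burst replaces the inversion by its spatial average [13]. None of these gives the asymmetry, which turns out to depend on local saturation at the two ends.

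This paper proves a limit law for the asymmetry in the quantum problem with propagation, saturation and the full recoil ladder. The proof uses Lindeberg's replacement method and the counting functional of Pickl [14]. The main new step is a spatially weighted estimate which shows that fluctuations grow no faster than the signal.

Section II states the result. Section III gives the model and its exact factorization. Section IV treats the early stage and the long pulse regime, and Section V concludes. Two estimates are proved in the Appendices.

## II. Description of the asymmetric scattering

The pump travels along $x$ and the cloud lies along $z$. The side mode $(n,m)$ has momentum $\hbar k(n\hat{\mathbf x}+m\hat{\mathbf z})$ and population $N_{n,m}$. Emission to the right takes a condensate atom to $(1,-1)$, and emission to the left takes it to $(1,1)$.

As in Ref. [1], the distortion enters through an effective cross section $A(z)$, which is larger where the cloud is more dilute. Order the atoms as $z_1<\dots<z_N$. Atom $j$ scatters into each end-fire mode at a rate $\Gamma_j\propto1/A(z_j)$. Put $\Gamma=\sum_j\Gamma_j$ and measure time in units of $1/\Gamma$. For a pulse of length $T$ and recoil frequency $\omega_r$, define

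$$
g_j^2=\frac{\Gamma_j}{\Gamma},\qquad \Omega=\frac{2\omega_r}{\Gamma},\qquad \lambda=\sqrt T,\qquad W=\frac{e^{4\lambda}}{32\pi N}. \tag{1}
$$

The only assumption on the profile is that, for some $c>0$,

$$
c\le Ng_j^2\le\frac1c,\qquad 
Ng_j^2\to\begin{cases}\gamma_+&\text{whenever } j/N\to1,\\ \gamma_-&\text{whenever } j/N\to0.\end{cases} \tag{2}
$$

In a condensate the positions are independent samples of the normalized line density $\rho(z)$. Suppose that its support is a bounded interval on which $A$ is continuous and positive, with end values $A_L$ and $A_R$. Then Eq. (2) holds almost surely, with

$$
\gamma_+=\bar A/A_R,\qquad \gamma_-=\bar A/A_L,\qquad 1/\bar A=\int\rho(z)A(z)^{-1}dz .
$$

The relative fluctuation of $\Gamma$ is of order $N^{-1/2}$ and does not affect the limit below. The symbols $o_P$ and $O_P$ denote orders in probability.

**Theorem.** *Let all atoms start in $(0,0)$ and evolve under the master equation (6), with couplings that satisfy Eq. (2). Let $N\to\infty$ while $W$ and $\Omega$ tend to positive finite limits, denoted by the same letters. Then, in distribution,*

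$$
\frac{\lambda}{2N}\big(N_{1,-1},\,N_{1,1}\big)\longrightarrow
\left(\frac{WZ_+}{1+\gamma_+WZ_+},\ \frac{WZ_-}{1+\gamma_-WZ_-}\right), \tag{3}
$$

*where $Z_\pm$ are independent exponential random variables of mean one. All other side modes together hold $o_P(N/\lambda)$ atoms.*

The parameter $W$ passes from small to large values as the first burst develops. Equation (3) has four consequences.

(i) For small $W$ the profile drops out, and the two populations have the same law. The asymmetry is a saturation effect.

(ii) For large $W$, taken after $N\to\infty$, the shot-to-shot fluctuations vanish and the populations reach the plateaus $2N/(\lambda\gamma_\pm)$. Hence

$$
\frac{N_{1,-1}}{N_{1,1}}\longrightarrow\frac{A_R}{A_L}. \tag{4}
$$

(iii) The dilute end is favoured at every $W$. Suppose $A_R>A_L$ and put $d=W(\gamma_--\gamma_+)$. In the limit, $N_{1,-1}>N_{1,1}$ exactly when $Z_+>Z_-/(1+dZ_-)$. Therefore

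$$
\Pr(N_{1,-1}>N_{1,1})\longrightarrow\int_0^\infty\exp\!\Big(-x-\frac{x}{1+dx}\Big)dx . \tag{5}
$$

This increases from $1/2$ to $1$ with $d$. An arbitrarily small difference between the ends thus fixes the sign of the asymmetry on the plateau.

(iv) A distortion confined to the interior gives no asymmetry at this order. However, if only a window $[z_1,z_2]$ is pumped, Eq. (4) gives $A(z_2)/A(z_1)$. Moving the window determines the whole profile up to a constant factor.

Reference [1] fitted $A\propto(1+z/l)^{-2}$ with $l=-500\,\mu$m for a cloud $80\,\mu$m long. Equation (4) then gives $(1.08/0.92)^2\approx1.38$ in favour of $(1,-1)$, which is the observed sign. For its $N=1.4\times10^5$ atoms, $W=1$ corresponds to $\lambda\approx4.1$. The asymptotic law is therefore only a rough guide to the size of the effect in that experiment.

## III. Theoretical model of the distorted condensate

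The model is the quantized form of the one-dimensional Maxwell–Schrödinger description [1,4], without retardation, collisions or losses. The motion of the envelopes during the pulse is neglected; in Ref. [1] it is about $0.6\,\mu$m along $z$. The positions $z_j$ are then constants of motion, and we condition on them.

Label the momentum states by the integers

$$
p=(n-m)/2,\qquad q=(n+m)/2 .
$$

Emission to the right raises $p$ by one and emission to the left raises $q$ by one. The two recoil momenta are orthogonal, so the kinetic energy is additive:

$$
(n^2+m^2)\hbar\omega_r=2(p^2+q^2)\hbar\omega_r .
$$

In a rotating frame, the $p$ ladder has energy $h=\Omega p(p-1)$. The levels $p=0,1$ are then resonant, and $p=-1,2$ are detuned by $2\Omega$. Let $X|p\rangle=|p+1\rangle$, which is a unitary operator.

Each end-fire mode enters in vacuum and meets the atoms in order. Eliminating the light gives the cascaded master equation [16]

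$$
\frac{d\langle O\rangle}{dt}=\langle\mathcal L_+O+\mathcal L_-O\rangle, \tag{6}
$$

$$
\mathcal L_+O=i\sum_j[h_j,O]+\sum_{i<j}g_ig_j\big(X_i^\dagger[O,X_j]+[X_j^\dagger,O]X_i\big)+\sum_jg_j^2\big(X_j^\dagger OX_j-O\big).
$$

The generator $\mathcal L_-$ is the same expression for the $q$ ladders, with the order of the atoms reversed.

Two standard properties of cascaded systems will be used [16,17]:

* The state of atoms $M+1,\dots,N$ at time $T$ is obtained by applying a quantum channel to the state of the light that leaves atom $M$ during $[0,T]$. That light has passed atoms $1,\dots,M$ in turn, and each passage is itself a channel.
* A coherent input of amplitude $\beta(t)$ adds $\sum_jg_j(\beta^*[O,X_j]+[X_j^\dagger,O]\beta)$ to the generator.

An atom in a classical field $\mathcal E$ obeys

$$
\dot\varphi=-ih\varphi+g(\mathcal E^*X-\mathcal EX^\dagger)\varphi,\qquad \varphi(0)=|0\rangle . \tag{7}
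$$

In mean-field theory each atom adds $g\langle\varphi|X|\varphi\rangle$ to the field. This reproduces the equations of Refs. [1,4] without their envelope derivatives, with the coupling proportional to $A^{-1/2}$ in both emission and absorption.

**Proposition.** *For given positions, any $N$ and any time, the families $(p_j)$ and $(q_j)$ are independent. If $A$ is constant, the joint law of all populations is invariant under $m\to-m$, whatever the line density.*

*Proof.* The generators $\mathcal L_\pm$ act on different tensor factors and the initial state is a product, so the state remains a product. If all $g_j$ are equal, $(p_j)$ and $(q_{N+1-j})$ have the same law. Exchanging these two independent families exchanges $N_{n,m}$ with $N_{n,-m}$. ∎

This is the quantum counterpart of the decoupling in Ref. [7]. It excludes competition between the end-fire modes in this model. The two early-stage gain integrals in Eqs. (12) and (13) of Ref. [1] cannot supply the asymmetry either. Although different values are quoted for them, both have the form $\iint_{\xi'<\xi}f(\xi)f(\xi')\,d\xi\,d\xi'=\frac12(\int f)^2$ with the same $f$.

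## IV. Analysis of the side-mode amplification

By the Proposition it suffices to treat the rightward mode. Write $\gamma=\gamma_+$ and introduce

$$
\sigma_j=\sum_{i\le j}g_i^2,\qquad y_j=\lambda(1-\sigma_j),\qquad s=\lambda-t/\lambda\in[0,\lambda].
$$

Thus $y_j$ is the scaled optical depth from the exit, and $s$ is the scaled time remaining. Let $M$ be the last index with $\sigma_M\le1/50$. Constants $C$ do not depend on $N$, $j$ or $t$.

### A. Early stage

Let $x=\langle\varphi|X|\varphi\rangle$ and $B=\int_0^t|\mathcal E|\,dt'$. Iterating Duhamel's formula in Eq. (7) gives

$$
\|\varphi-|0\rangle\|\le2gB,\qquad |x|\le CgB,\qquad x=gK\mathcal E+O(g^2B^2), \tag{8}
$$

where

$$
(K\mathcal E)(t)=\int_0^t\big[1-e^{-2i\Omega(t-t')}\big]\mathcal E(t')\,dt' .
$$

The second term of $K$ describes backward scattering. Define a Gaussian field by $E_0=0$ and

$$
E_j=E_{j-1}+g_j^2KE_{j-1}+g_j\xi_j\mathbf 1_{j\le M}. \tag{9}
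$$

The $\xi_j$ are independent standard complex Gaussians, constant in time. We write $\mathbb E$ for the average over them and $\|\cdot\|_r$ for the corresponding $L^r$ norm. The solution is

$$
E_j=\sum_{i\le\min(j,M)}g_i\xi_iG_{ij},\qquad G_{ij}=\prod_{i<k\le j}(1+g_k^2K)\,1 .
$$

**Lemma 1.** *The light leaving atom $M$ is within trace distance $C\lambda^6N^{-1/5}$ of the mixture of coherent states $\mathbb E\,|E_M\rangle\langle E_M|$.*

The proof is in Appendix A. The atoms with $j>M$ may therefore be treated as driven by the classical random field $E_M$. Put

$$
e_j(s)=\lambda N^{-1/2}E_j(t),\qquad I_j(s)=\int_s^\lambda|e_j(s')|\,ds' .
$$

**Lemma 2.** *For $j\ge M$ and each fixed $r<\infty$,*

$$
\|e_j(s)\|_r+\|I_j(s)\|_r\le C_re^{-y_j-s}. \tag{10}
$$

*There is a standard complex Gaussian $\zeta$ with the following property. If $y_j\to y$ and $s$ is fixed, then $e_j(s)$ and $N^{-1/2}KE_j(t)$ both differ by $o(1)$ in $L^2$ from*

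$$
a=2\sqrt W\,\zeta\,e^{-y-s}. \tag{11}
$$

*Proof.* The Laplace symbol of $K$ is $\hat K=1/\alpha-1/(\alpha+2i\Omega)$, as in Ref. [8]. Put $H=\prod_{i<k\le j}(1+g_k^2\hat K)$ and $\sigma=\sigma_j-\sigma_i$. Inversion along $\alpha=(1+i\eta)/\lambda$ gives

$$
G_{ij}(t)=1+\frac1{2\pi}\int e^{\alpha t}(H-1)\frac{d\eta}{1+i\eta}. \tag{12}
$$

On this line $|\hat K|\le2\lambda$ and $\operatorname{Re}\hat K\le\lambda/(1+\eta^2)$. Also $H=\exp[\sigma\hat K+O(\lambda^2/N)]$.

For $|\eta|\le1$ we have $|H|\le Ce^{\lambda\sigma(1-\eta^2/2)}$. For $|\eta|\ge1$, telescoping the product gives $|H-1|\le C|\hat K|e^{\lambda\sigma/2}$. The Cauchy–Schwarz inequality gives $\int|\hat K|\,d\eta/|1+i\eta|\le2\pi\lambda$. Hence

$$
|G_{ij}(t)|\le Ce^{t/\lambda}\big[(1+\lambda\sigma)^{-1/2}e^{\lambda\sigma}+\lambda e^{\lambda\sigma/2}\big].
$$

For $j\ge M$, $\sigma_j$ is bounded away from zero. Treating the cases $\sigma_i\le\sigma_j/2$ and $\sigma_i>\sigma_j/2$ separately, we obtain

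$$
|G_{ij}(t)|\le C\lambda^{-1/2}e^{2\lambda-y_j-s}e^{-\lambda\sigma_i/2}. \tag{13}
$$

Since $\sum_ig_i^2e^{-\lambda\sigma_i}\le1/\lambda$ and $e^{4\lambda}=O(N)$, this proves Eq. (10) for $e_j$ with $r=2$. Gaussianity gives the other moments, and integration gives the bound on $I_j$.

Now let $y_j$, $s$ and $\lambda\sigma_i$ be bounded. The region $|\eta|\ge1$ contributes only $O(\lambda e^{3\lambda/2})$ to Eq. (12). In the remaining region put $\eta=\eta'/\sqrt\lambda$. Then

$$
\alpha t+\sigma\hat K=2\lambda-y_j-s-\lambda\sigma_i-\eta'^2+\frac{i}{2\Omega}+o(1).
$$

The bound on $H$ justifies dominated convergence, so

$$
G_{ij}(t)=\big[e^{i/2\Omega}+o(1)\big](4\pi\lambda)^{-1/2}e^{2\lambda-y_j-s-\lambda\sigma_i}.
$$

Let $\zeta$ be $e^{i/2\Omega}\sum_{i\le M}g_i\xi_ie^{-\lambda\sigma_i}$, normalized to unit variance. Before normalization its variance is asymptotic to $1/(2\lambda)$. Equation (13) controls the terms with large $\lambda\sigma_i$, and Eq. (1) gives $e_j-a\to0$.

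Finally,

$$
N^{-1/2}KE_j=\int_s^\lambda\big[1-e^{-2i\Omega\lambda(s'-s)}\big]e_j(s')\,ds' .
$$

By Eq. (10) we may replace $e_j$ by its limit. The first term integrates to $a$, and the oscillating term tends to zero. ∎

The amplitude $a$ does not contain the profile. Backward scattering has contributed only a phase.

### B. Long pulse regime

The next lemma compares the many-body state with a trial product state.

**Lemma 3.** *Let the atoms $M<j\le N$ start in $|0\rangle$ and be driven by a continuous coherent field $\beta$. Choose continuous functions $\mathcal E_j(t)$ with $\mathcal E_M=\beta$. Let $\varphi_j$ solve Eq. (7) with coupling $g_j$ and field $\mathcal E_{j-1}$, and define*

$$
x_j=\langle\varphi_j|X|\varphi_j\rangle,\qquad \mu=\max_j|x_j|,\qquad
r_j=\frac{x_j}{g_j}-\frac{\mathcal E_j-\mathcal E_{j-1}}{g_j^2},\qquad Q_j=1-|\varphi_j\rangle\langle\varphi_j| .
$$

*Then $F=\sum_{j>M}e^{2y_j}\langle Q_j\rangle$ satisfies*

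$$
F(T)\le Ce^{5\int_0^\lambda\mu\,ds}\Big[e^{2\lambda+2y_M}+\int_0^\lambda\sum_{j>M}g_j^2e^{3s+2y_j}|r_j|^2ds\Big]. \tag{14}
$$

*The same holds with $M$ replaced by $0$.*

The proof is in Appendix B. We apply the lemma for each realization of the $\xi_i$, with $\beta=E_M$ and

$$
\mathcal E_j=\frac{E_j}{1+U_j},\qquad U_j=\gamma W|\zeta|^2e^{-2s}\big(e^{-2y_j}-e^{-2y_M}\big). \tag{15}
$$

This field follows the linear solution in the bulk. Near the exit it becomes the hyperbolic-secant pulse of Ref. [10]. We show that it gives $F(T)=o_P(N/\lambda)$.

*Size of the residual.* Equations (9) and (15) give

$$
\frac{\mathcal E_j-\mathcal E_{j-1}}{\sqrt N\,g_j^2}
=\frac{N^{-1/2}KE_{j-1}}{1+U_j}-\frac{[2+o(1)]\,\gamma W|\zeta|^2e^{-2y_j-2s}\,e_{j-1}}{(1+U_j)(1+U_{j-1})}. \tag{16}
$$

Insert Eq. (8) for $x_j$. The terms linear in the field cancel in $r_j$. Since $U_j$ increases with both $t$ and $j$, what remains obeys

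$$
N^{-1/2}|r_j|\le CI_{j-1}^2+C\big(I_{j-1}+|e_{j-1}|\big)|\zeta|^2e^{-2y_j-2s}.
$$

By Eq. (10) and Hölder's inequality,

$$
\|N^{-1/2}r_j\|_4\le Ce^{-2y_j-2s}. \tag{17}
$$

*Limit of the residual.* Let $y_j\to y$. Then $j/N\to1$, so $Ng_j^2\to\gamma$. Put

$$
u=\gamma W|\zeta|^2e^{-2y-2s},\qquad\theta=2\arctan\sqrt u .
$$

In the time variable $\tau=-s$, Eq. (7) reads

$$
\partial_\tau\varphi=-i\lambda h\varphi+J\varphi,\qquad J=f^*X-fX^\dagger,\qquad f=\lambda g_j\mathcal E_{j-1}.
$$

By Lemma 2 and dominated convergence, $f$ differs by $o_P(1)$ in $L^1(d\tau)$ from

$$
\frac{\sqrt\gamma\,a}{1+u}=\frac{\zeta}{|\zeta|}\,\partial_\tau\theta .
$$

The evolution is unitary, so replacing $f$ by this function changes $\varphi$ by $o_P(1)$. The equation projected onto the levels $0$ and $1$ is then solved by

$$
\varphi^0=\cos\theta\,|0\rangle+\frac{\zeta^*}{|\zeta|}\sin\theta\,|1\rangle .
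$$

The omitted part of $J\varphi^0$ is a vector $\ell$ in the span of $|-1\rangle$ and $|2\rangle$, where $h=2\Omega$. Therefore $\varphi^0+\ell/(2i\Omega\lambda)$ solves the full equation up to the defect

$$
\frac{\partial_\tau\ell-J\ell}{2i\Omega\lambda},
$$

whose $L^1$ norm is $O_P(1/\lambda)$. At $t=0$ this approximate solution differs from $|0\rangle$ by $O_P(e^{-\lambda})$. Unitarity now gives

$$
\varphi_j=\varphi^0+o_P(1). \tag{18}
$$

It follows that

$$
\frac{x_j}{\sqrt N\,g_j}=\frac{\zeta\sin\theta\cos\theta}{|\zeta|\sqrt\gamma}+o_P(1)=\frac{a(1-u)}{(1+u)^2}+o_P(1).
$$

By Lemma 2, the right side of Eq. (16) equals

$$
\frac a{1+u}-\frac{2ua}{(1+u)^2}+o_P(1),
$$

which is the same expression. Hence $N^{-1/2}r_j\to0$ in probability, and by Eq. (17) also in $L^2$.

*The bound on $F$.* The $y_j$ have spacing $\lambda g_j^2\to0$. The mean of the integral in Eq. (14) is

$$
\frac N\lambda\int_0^\lambda ds\sum_{j>M}\lambda g_j^2\,e^{3s+2y_j}\,\frac{\mathbb E|r_j|^2}{N}.
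$$

The factor multiplying $\lambda g_j^2$ tends to zero pointwise and is bounded by $Ce^{-s-2y_j}$. The mean is therefore $o(N/\lambda)$. The other term in the bracket is $e^{4\lambda-2\lambda\sigma_M}=O(N^{99/100})$.

For the prefactor, Eq. (9) gives

$$
\max_{j\ge M}|e_j(s)|\le|e_M(s)|+2\sum_{k>M}\lambda g_k^2I_{k-1}(s),
$$

whose mean is at most $Ce^{-s}$. By Eq. (8), $\mathbb E\,\mu(s)\le Ce^{-s}$, so $\int\mu\,ds=O_P(1)$. We conclude that

$$
\sum_{j>M}\langle Q_j\rangle_T\le F(T)=o_P(N/\lambda). \tag{19}
$$

### C. Side-mode populations

At $t=T$ we have $s=0$. Equations (8) and (10) bound the mean trial population outside $|0\rangle$ by $Ce^{-2y_j}$. Equation (18) and dominated convergence then give

$$
\frac\lambda N\sum_{j>M}|\langle1|\varphi_j\rangle|^2
=\frac1\gamma\int_0^\infty\frac{4u}{(1+u)^2}\,dy+o_P(1)
=\frac{2W|\zeta|^2}{1+\gamma W|\zeta|^2}+o_P(1). \tag{20}
$$

In the same way, the total trial population outside the levels $0$ and $1$ is $o_P(N/\lambda)$.

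To pass to measured counts, let $\Pi_j$ be either $|1\rangle\langle1|$ or the projector onto $p\notin\{0,1\}$. Put

$$
\pi_j=\langle\varphi_j|\Pi_j|\varphi_j\rangle,\qquad \bar n=\sum_{j>M}\pi_j=O_P(N/\lambda),\qquad S=\sum_{j>M}(\Pi_j-\pi_j).
$$

With $P_j=1-Q_j$,

$$
\Pi_j-\pi_j=P_j\Pi_jQ_j+Q_j\Pi_jP_j+Q_j(\Pi_j-\pi_j)Q_j .
$$

Restrict to the subspace $\sum_jQ_j\le k$. By Cauchy–Schwarz, the sum of the first terms has norm at most $\sqrt{\bar nk}$ there. Taking the adjoint bounds the sum of the second terms by $\sqrt{\bar n(k+1)}$. The sum of the third terms has norm at most $k$.

The state has weight at most $F/k$ outside this subspace. Applying Chebyshev's inequality to a purification gives, for $\delta>0$ and fixed $\xi_i$,

$$
\Pr(|S|>\delta)^{1/2}\le\frac{k+2\sqrt{\bar n(k+1)}}{\delta}+\sqrt{\frac Fk}.
$$

Take $\delta=\epsilon_1N/\lambda$ and $k=\epsilon_2N/\lambda$. Letting $N\to\infty$ and then $\epsilon_2\to0$, Eq. (19) yields $S=o_P(N/\lambda)$. Lemma 1 transfers the resulting limit law to the true dynamics.

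It remains to count the atoms far from the exit. Apply Lemma 3 to the whole chain with all $\mathcal E_j=0$. This gives

$$
\sum_je^{2y_j}\Pr(p_j\ne0)\le Ce^{4\lambda}=O(N).
$$

The expected number of atoms with $p_j\ne0$ and $\sigma_j\le2/3$ is therefore $O(N^{5/6})$. This includes all atoms with $j\le M$.

The same results hold for the $q$ ladders, with the order reversed and $\gamma_-$ in place of $\gamma_+$. Every atom lies within optical depth $2/3$ of at least one entrance. Hence only $o_P(N/\lambda)$ atoms have both $p_j\neq0$ and $q_j\neq0$.

Up to $o_P(N/\lambda)$, then, $N_{1,-1}$ is the number of atoms with $p_j=1$ and $N_{1,1}$ is the number with $q_j=1$. These numbers are independent by the Proposition. Since $|\zeta|^2$ is exponential with mean one, Eq. (20) proves the Theorem. ∎

The proof also identifies the mechanism. The first burst draws its atoms from a layer of optical depth of order $1/\lambda$ at the exit. The number of atoms per unit optical depth is $g_j^{-2}\propto A(z_j)$, so the dilute end has more atoms to give before it saturates. Tapered laser amplifiers exploit the same principle in the incoherent regime [15].

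## V. Conclusion

The asymmetry reported in Ref. [1] follows from the unequal saturation of two independent amplifiers that have the same linear gain. Equation (3) gives its full large-$N$ statistics through the first burst, starting from vacuum fluctuations and with all recoil orders included. On the plateau, the ratio of the two populations equals the ratio of the exit cross sections, with no fitted parameter.

The result holds within the lossless one-dimensional model of Section III, and no rate of convergence is claimed for Eq. (3). It does not cover the later ringing, during which the $(2,0)$ mode becomes populated.

## Appendix A: Replacement of the upstream atoms

Consider one atom with coupling $g$ and a coherent input $\beta$. Put $B=\int_0^T|\beta|\,dt$ and $b=B+\sqrt T$. We first show that the outgoing light is within trace distance $Cg^3b^3$ of

$$
\mathbb E\,|\beta+\delta\rangle\langle\beta+\delta|,\qquad\delta=g^2K\beta+g\xi, \tag{A1}
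$$

where $\xi$ is a standard complex Gaussian. We may assume $gb\le1$, since the claim is otherwise trivial.

Displace the light by $-\beta$. The input becomes vacuum, and the atom is driven as in Eq. (7). Let $V(t)$ be the propagator of that equation and $X(t)=V^\dagger(t)XV(t)$. Because $X^\dagger X=1$, the amplitude for emission at times $t_1<\dots<t_k$ is

$$
g^ke^{-g^2T/2}\,V(T)X(t_k)\cdots X(t_1)|0\rangle .
$$

The $k$-photon component thus has squared norm $e^{-g^2T}(g^2T)^k/k!$. The blocks of the reduced state of the light with photon numbers $k+l\ge3$ have total trace norm $O(g^3T^{3/2})$.

For the remaining blocks, Duhamel's formula gives

$$
X(t)|0\rangle=|1\rangle+O(gB),\qquad \langle0|X(t_2)X(t_1)|0\rangle=O(gB),
$$

$$
\langle0|X(t)|0\rangle=gK\beta+O(g^2B^2).
$$

Write $|f)$ for the one-photon vector with wave function $f$ on $[0,T]$. Up to $O(g^3b^3)$ in trace norm, the state of the light is

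$$
(1-g^2T)|\mathrm{vac}\rangle\langle\mathrm{vac}|+g^2|1)(1|+g^2\big[\,|K\beta)\langle\mathrm{vac}|+\text{h.c.}\big]. \tag{A2}
$$

Now expand $|\delta\rangle\langle\delta|$ to second order in $\delta$. The remainder has mean at most $C\,\mathbb E\|\delta\|_{L^2(0,T)}^3\le Cg^3b^3$. Terms quadratic in $g^2K\beta$ are $O(g^4B^2T)=O(g^3b^3)$. Using $\mathbb E\xi=\mathbb E\xi^2=0$ and $\mathbb E|\xi|^2=1$, we obtain Eq. (A2) again. This proves the claim.

Apply the claim successively to $j=1,\dots,M$ with $\beta=E_{j-1}$. Equation (A1) is then the recursion (9). Channels contract the trace norm, so the errors add.

The kernel of $K$ is bounded by $2$. For $i\le j\le M$ and $t\le\lambda^2$ this gives

$$
|G_{ij}(t)|\le\sum_{k\ge0}\frac{(2\sigma_Mt)^k}{k!^2}\le e^{2\sqrt{2\sigma_Mt}}\le e^{2\lambda/5}=O(N^{1/10}).
$$

Hence $\|b\|_3\le C\lambda^2N^{1/10}$ at every step. The total error is at most

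$$
CN\cdot N^{-3/2}\cdot\lambda^6N^{3/10}=C\lambda^6N^{-1/5},
$$

which proves Lemma 1. ∎

## Appendix B: Growth of the fluctuations

All generators are bounded in the interaction picture of $\sum_jh_j$, which justifies the differentiations below. Define

$$
\delta X_j=X_j-x_j,\qquad D_j=\beta+\sum_{M<i\le j}g_iX_i-\mathcal E_j,
$$

$$
d_j=\langle D_j^\dagger D_j\rangle,\qquad\nu_j=\langle Q_j\rangle .
$$

Then $D_M=0$ and $D_j-D_{j-1}=g_j\delta X_j+g_j^2r_j$. The operator $D_{j-1}$ is normal and commutes with all operators of atom $j$.

When $\nu_j$ is differentiated, the motion of $\varphi_j$ cancels the kinetic term and the trial field. This leaves

$$
\dot\nu_j\le2g_j\operatorname{Re}\langle D_{j-1}^\dagger[Q_j,X_j]\rangle+g_j^2 . \tag{B1}
$$

Since $P_j\,\delta X_jP_j=0$, we have the identity

$$
[Q_j,X_j]=Q_jY_j-\delta X_j,\qquad Y_j=X_j(2P_j+Q_j)-x_jQ_j, \tag{B2}
$$

and $\|Y_j\|\le2+\mu$. By Cauchy–Schwarz, the first part contributes at most $2g_j(2+\mu)\sqrt{\nu_jd_{j-1}}$ to Eq. (B1).

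The second part is a discrete derivative along the cloud. Expanding $d_j$ and using $\|\delta X_j\|\le2$ gives

$$
-2g_j\operatorname{Re}\langle D_{j-1}^\dagger\delta X_j\rangle
\le d_{j-1}-d_j+2g_j^2|r_j|\sqrt{d_{j-1}}+8g_j^2+2g_j^4|r_j|^2 .
$$

Combining the two parts,

$$
\dot\nu_j+d_j-d_{j-1}\le2g_j\sqrt{d_{j-1}}\,\big[(2+\mu)\sqrt{\nu_j}+g_j|r_j|\big]+9g_j^2+2g_j^4|r_j|^2 . \tag{B3}
$$

Multiply by $v_j=e^{2y_j}$ and sum over $j>M$. We have $d_M=0$ and $v_{j-1}\ge(1+2\lambda g_j^2)v_j$, so summation by parts gives

$$
\sum_jv_j(d_j-d_{j-1})\ge2\lambda\sum_jg_j^2v_jd_{j-1}.
$$

This positive term absorbs the field fluctuations, because $2g\sqrt d\,w-2\lambda g^2d\le w^2/(2\lambda)$ for every real $w$. Put $R^2=\sum_jv_jg_j^2|r_j|^2$. Using $\sum_jv_jg_j^2\le e^{2y_M}/(2\lambda)$, we find

$$
\dot F\le\frac{\big[(2+\mu)\sqrt F+R\big]^2}{2\lambda}+\frac{Ce^{2y_M}}{\lambda}+\frac{CR^2}{N}.
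$$

Apply $(w_1+w_2)^2\le(1+e^{-s})w_1^2+(1+e^s)w_2^2$ and $\mu\le1$. The result is

$$
\lambda\dot F\le(2+2e^{-s}+5\mu)F+C\big(e^{2y_M}+e^sR^2\big).
$$

Since $F(0)=0$ and $dt=-\lambda\,ds$, Gronwall's inequality gives Eq. (14). The value of $M$ was not used, so Lemma 3 is proved. ∎
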